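\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\CC{\mathcal C}
\def\Ch{\widehat{\mathcal C}}
\def\N{\mathcal N}
\def\Q{\mathcal Q}
\def\P{\mathcal P}
\def\L{\mathcal L}
\def\Te{\mathcal T}
\def\X{\mathcal X}
\def\d{\mathrm d}
\def\p{\partial}
\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}
\def\wt{\widetilde}
\def\QED{\hfill$\Box$\par\medskip}
\def\Proof{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\Large\bf Poisson geometry of the moduli space of projective structures\\[3pt] with poles of arbitrary order}
\end{center}
\begin{center}
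Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation $\varphi''=(Q-\frac12S_0)\varphi$ on a Riemann surface of any genus, where $Q$ is a quadratic differential with poles of arbitrary order and $S_0$ is a reference projective connection. We show that the homological Poisson bracket of the periods of $\sqrt Q$ is the reduction of a canonical cotangent bracket, and therefore extends to differentials with arbitrary zeros. When $S_0$ is the Bergman connection, this bracket induces the Goldman bracket on traces of monodromy matrices and the Fock--Goncharov bracket on the full monodromy and Stokes data. We also determine all reference connections with this property. This extends the theorem of Bertola, Korotkin and Norton to irregular singularities and answers a question of Allegretti and Bridgeland.
\end{abstract}

\tableofcontents

\section{Introduction and results}

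The monodromy of a second order linear equation on a compact Riemann surface is a transcendental function of the equation, and yet it respects a symplectic structure. Kawai \cite{Kawai} proved that, with a Bers projective connection as origin, the monodromy map carries the canonical structure of the cotangent bundle of Teichm\"uller space to that of Goldman \cite{Goldman}; see also \cite{Loustau}. Bertola, Korotkin and Norton \cite{BKN} showed that the periods of the quadratic differential are Darboux coordinates on this cotangent bundle, and derived Goldman's bracket from them with the Bergman connection as origin.

These results have been extended to regular singularities. Simple poles were treated by Korotkin \cite{Korotkin}, cusps and orbifold points by Takhtajan \cite{Takhtajan}, and double poles by Bertola and Korotkin \cite{BK} and by Klimov \cite{Klimov}; an earlier result on Fuchsian equations is due to Iwasaki \cite{Iwasaki}. At a pole of order three or more the monodromy must be supplemented by Stokes data. Allegretti and Bridgeland constructed the monodromy map in this generality, and asked whether there are natural reference connections for which it is a Poisson map \cite[Sect.~1.7.3]{AB}. The irregular case is also listed as open in \cite{Klimov} and \cite{Serandour}.

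The purpose of this paper is to answer this question for every genus and every collection of pole orders. Fix $g\ge0$, $n\ge0$ and integers $m_1,\dots,m_n\ge2$ such that
\[
d:=3g-3+\sum_i m_i\ \ge\ 1 .
\]
For a curve $\CC$ of genus $g$ with distinct points $p_1,\dots,p_n$ we put $D=\sum m_ip_i$, and write $K$ and $T$ for the canonical and tangent bundles. We shall use the following spaces.
\begin{itemize}
\item[--] The space $\N$ of marked pointed curves with a local coordinate $z_i$ at each $p_i$, given modulo $z_i^{m_i}$. It has dimension $d$, and its cotangent space is $H^0(\CC,K^2(D))$. The group $J$ of changes of these truncated coordinates acts on $\N$.
\item[--] The space $\Q=T^*\N/J$ of pointed curves with a quadratic differential $Q$ whose poles are bounded by $D$. Its dimension is $6g-6+\sum(m_i+1)$. Simple poles are included in the case $m_i=2$. By a function on $\Q$ we mean a local holomorphic function on $T^*\N$ which does not depend on the $z_i$. Such functions are closed under the canonical bracket of $T^*\N$, and this defines the \emph{canonical Poisson structure} on $\Q$.
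\item[--] The space of meromorphic projective connections with poles bounded by $D$. A reference connection $S_0$, holomorphic in the moduli, identifies it with $\Q$ through the equation
\begin{equation}\label{main}
\varphi''=\big(Q-\tfrac12S_0\big)\varphi .
\end{equation}
\item[--] The space $\X$ of framed $PGL(2,\mathbb C)$ local systems of Fock and Goncharov \cite{FG}, which contains the monodromy and Stokes data of \eqref{main}. An ideal triangulation gives coordinates $X_e$ on $\X$, and a skew-symmetric matrix $\varepsilon_{ef}$ which defines the \emph{cluster} bracket $\{X_e,X_f\}=\varepsilon_{ef}X_eX_f$ (Sect.~\ref{secmon}).
\end{itemize}

For $Q\neq0$ let $\Ch^\circ$ be the double cover $v^2=Q$ of the complement of the $p_i$ and of the zeros of $Q$. Let $\mu$ be its involution, and $H_-$ the $\mu$-odd part of its first homology. For $s\in H_-$ the period $\P_s=\oint_sv$ is a function on $\Q$ near $Q$. Our first result is the following (Thm.~\ref{thper}).

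\begin{theorem}\label{A}
At every $Q\ne0$, whatever the multiplicities of its zeros, the canonical bracket satisfies $\{\P_s,\P_{\tilde s}\}=s\circ\tilde s$. In particular it coincides with the homological bracket wherever the periods are local coordinates.
\end{theorem}

Call two reference connections \emph{equivalent} if they induce the same Poisson structure on the space of projective connections. The next result describes the class of the Bergman connection $S_B$ (Thm.~\ref{thref}). We allow $S_0$ to have poles bounded by $D$, and regard $\sigma=\frac12(S_B-S_0)$ as a 1-form on $\N$.

\begin{theorem}\label{B}
The connection $S_0$ is equivalent to $S_B$ if and only if $\d\sigma=0$. In that case $S_0$ has at most double poles, and their leading coefficients are independent of the moduli. For $g\geq2$ the Schottky, Wirtinger and Bers connections are equivalent to $S_B$, for all pole orders $m_i$.
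\end{theorem}

The main result is proved in Sect.~\ref{secalg}.

\begin{theorem}\label{C}
Let $S_0$ be equivalent to $S_B$. Then the canonical bracket on $\Q$ gives the following brackets for the monodromy data of \eqref{main}:
\begin{align}
\{\tr M_\gamma,\tr M_{\tilde\gamma}\}&=\frac12\sum_{x\in\gamma\cap\tilde\gamma}\nu(x)\big(\tr M_{\gamma_x\tilde\gamma}-\tr M_{\gamma_x\tilde\gamma^{-1}}\big),\label{gold}\\
\{X_e,X_f\}&=\varepsilon_{ef}X_eX_f .\label{fg}
\end{align}
Here $\nu(x)=\pm1$ is the local intersection index, and the loops are composed at $x$. For each marked bordered surface considered in \cite{AB}, the monodromy map of \eqref{main} is a local isomorphism of Poisson manifolds if and only if $S_0$ is equivalent to $S_B$.
\end{theorem}

That the monodromy map is a local biholomorphism is a theorem of Ghosh and Gupta \cite{GG}. It is not used in the proofs of \eqref{gold} and \eqref{fg}. As an application we show that the equations with a given curve and given irregular types form a Lagrangian submanifold (Cor.~\ref{lagr}).

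\medskip
Theorems \ref{A} and \ref{C} follow from a single formula (Thm.~\ref{thint}). The differential of a period, a trace or a cross-ratio is an integral over a cycle whose coefficients are solutions of a linear equation $\L\eta=0$, and the bracket of two such functions is the intersection number of their cycles. To prove this we deform the curve by Schiffer variations at auxiliary points, so that a neighbourhood of each pole stays fixed. No special coordinates on the space of polar parts are then needed.

Several ingredients are borrowed. Schiffer variations as coordinates on Teichm\"uller space are due to Gardiner \cite{Gardiner}, and the deformation theory of curves with local coordinates is that of \cite{BeSch}. Cycles with local coefficients were used to compute brackets by Goldman \cite{Goldman}, and cycles with rapidly decaying coefficients come from Bloch and Esnault \cite{BE}. Integration by parts against the third order operator $\L$ is the basic device of \cite{BKN}.

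\section{Projective connections and Schiffer variations}\label{secvar}

\paragraph{The Bergman connection.}
The marking of $\CC$ fixes a system of $a$-cycles. Let $B(x,y)$ be the symmetric bidifferential with vanishing $a$-periods whose only pole is on the diagonal, where
\[
B(x,y)=\Big(\frac1{(x-y)^2}+\frac16S_B(x)+O(x-y)\Big)\d x\,\d y
\]
in a local coordinate \cite{Fay}. The coefficient $S_B$ is the Bergman projective connection. Both $B$ and $S_B$ are holomorphic in the moduli.

\paragraph{The operator $\L$.}
We treat two cases at once. For $\kappa\in\{0,1\}$ put
\[
U=Q-\frac\kappa2S_B .
\]
The case $\kappa=0$ will serve for periods, and the case $\kappa=1$ for monodromy. Under a change of coordinate $w\mapsto w^*$,
\begin{equation}\label{trans}
U(w)=U^*(w^*)\Big(\frac{\d w^*}{\d w}\Big)^2-\frac\kappa2\,\mathcal S(w^*,w),
\end{equation}
where $\mathcal S$ is the Schwarzian derivative. The infinitesimal form of \eqref{trans} is the operator
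\[
\L\xi=-\frac\kappa2\xi'''+2U\xi'+U'\xi ,
\]
which takes vector fields to quadratic differentials. It satisfies
\begin{equation}\label{green}
\eta\,\L\zeta+\zeta\,\L\eta=\d\langle\eta,\zeta\rangle,\qquad
\langle\eta,\zeta\rangle:=2U\eta\zeta-\frac\kappa2\big(\eta\zeta''-\eta'\zeta'+\eta''\zeta\big).
\end{equation}
The function $\langle\eta,\zeta\rangle$ does not depend on the coordinate. Indeed, by \eqref{green} its expressions in two coordinates differ by a constant. The constant is zero if $\eta$ has a triple zero somewhere, and such an $\eta$ can have any prescribed 2-jet at another point.

For $\kappa=1$, let $\varphi,\psi$ solve $\varphi''=U\varphi$, and put $W(\varphi,\psi)=\varphi\psi'-\varphi'\psi$. Direct substitution gives
\begin{equation}\label{wr}
\L(\varphi\psi)=0,\qquad \langle\varphi^2,\psi^2\rangle=-W(\varphi,\psi)^2 .
\end{equation}

\subsection{Schiffer coordinates}

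Our assumptions give $\deg K(D)\ge2$. Hence $H^0(T(-D))=0$, the space $\N$ is smooth with tangent space $H^1(T(-D))$, and its cotangent space $H^0(K^2(D))$ has dimension $d$. We normalize Serre duality as follows. Let $\xi$ be a holomorphic vector field near the boundary of a coordinate disc, and reglue the disc by $w^*=\exp(t\xi)(w)$. The resulting tangent vector pairs with $Q$ as $\oint Q\xi$, the integral being taken counterclockwise around the disc.

Fix a point of $T^*\N$. Choose distinct points $y_1,\dots,y_d$, different from the $p_i$, such that
\begin{equation}\label{generic}
H^0\big(\CC,K^2(D-Y)\big)=0,\qquad Y=y_1+\dots+y_d .
\end{equation}
They can be chosen one at a time in any nonempty open set, each new point lowering the dimension by one. Take small disjoint discs around them, with coordinates $w_k$ centred at $y_k$, and reglue the $k$-th disc by
\[
w_k^*=\sqrt{w_k^2+2t_k}=\exp(t_k\xi_k)(w_k),\qquad \xi_k=\frac1{w_k}\frac{\p}{\p w_k}.
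\]
This gives a family $\CC_t$ for small $t\in\mathbb C^d$. The complement of slightly smaller discs is common to all $\CC_t$. We call it the \emph{exterior}. It contains the points $p_i$ with their coordinates, and a circle around each $y_k$; integration over this circle is denoted by $\oint_k$.

At $t=0$ the vector $\p/\p t_k$ pairs with $Q$ as $2\pi i\,Q(y_k)$. By \eqref{generic} the $t_k$ are therefore local coordinates on $\N$. Since the gluing maps form a flow, $\p/\p t_k$ is given by $\xi_k$ for every small $t$. The conjugate momenta are thus $h_k=\oint_kQ\xi_k$. We call $(t,h)$ a \emph{Schiffer chart}. The canonical form and bracket are
\begin{equation}\label{can}
\omega=\sum_k\d h_k\wedge\d t_k,\qquad
\{F,\wt F\}=\sum_k\Big(\frac{\p F}{\p t_k}\frac{\p\wt F}{\p h_k}-\frac{\p F}{\p h_k}\frac{\p\wt F}{\p t_k}\Big).
\end{equation}

\subsection{Variational formulas}

Let $V$ be a tangent vector to $T^*\N$ at the chosen point. Put $\tau_k=\d t_k(V)$, and let $u=\delta U$ be the derivative of $U$ along $V$ at fixed points of the exterior. It is a quadratic differential.

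\begin{lemma}\label{tangent}
The map $V\mapsto(\tau,u)$ is an isomorphism onto the space of pairs in which $u$ is meromorphic on $\CC$, its poles outside $Y$ are bounded by $D$, and $u-\tau_k\L\xi_k$ is holomorphic at $y_k$ for each $k$.
\end{lemma}

\Proof Differentiating \eqref{trans} on the $k$-th gluing annulus gives $u=\delta U^*+\tau_k\L\xi_k$, and $\delta U^*$ is holomorphic in the disc. So $u$ has the stated form. If $\tau=0$, then $V$ is vertical and $u=\delta Q$; hence the map is injective. The target has dimension at most $d+\dim H^0(K^2(D))=2d$. \QED

The next formula is classical. We write $B(x,y_k)$ for the value of $B$ in the coordinate $w_k$.

\begin{lemma}\label{bergvar}
At $t=0$, for $x,y$ in the exterior,
\[
\p_{t_k}B(x,y)=-B(x,y_k)B(y_k,y),\qquad \p_{t_k}S_B(x)=-6B(x,y_k)^2 .
\]
\end{lemma}

\Proof As a 1-form in $x$, the derivative $\p_{t_k}B(x,y)$ has no pole at $x=y$. Its $a$-periods vanish, since the $a$-cycles can be drawn in the exterior. Differentiating the gluing relation shows that it extends holomorphically to the discs with index $l\ne k$. In the $k$-th disc it differs by a holomorphic form from $\d\big(\xi_kB(\cdot,y)\big)$, whose polar part is $-B(y_k,y)\,\d w_k/w_k^2$. These properties determine it and give the first formula. The second follows by letting $y\to x$. \QED

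\begin{proposition}\label{omega}
For both $\kappa=0$ and $\kappa=1$, if $V$ and $\wt V$ correspond to $(\tau,u)$ and $(\tilde\tau,\tilde u)$, then
\begin{equation}\label{om}
\omega(V,\wt V)=\sum_k\oint_k(\tilde\tau_k\,u-\tau_k\,\tilde u)\,\xi_k .
\end{equation}
\end{proposition}

\Proof For $\kappa=0$ this is \eqref{can}, because $\d h_k(V)=\oint_k\delta Q\,\xi_k$. For $\kappa=1$ the right side acquires the additional term
\[
-\frac12\sum_{k\ne l}(\tilde\tau_k\tau_l-\tau_k\tilde\tau_l)\oint_k(\p_{t_l}S_B)\,\xi_k .
\]
By Lemma \ref{bergvar} the integral equals $-12\pi i\,B(y_k,y_l)^2$. It is symmetric in $k$ and $l$, so the sum vanishes. \QED

\section{Poisson structures on the space of quadratic differentials}

\subsection{Brackets as intersection numbers}

\begin{definition}\label{cycle}
An \emph{$\L$-cycle} $\Gamma$ is a finite collection of smooth oriented embedded arcs $\gamma_j$ in $\CC\setminus\{p_i\}$, each carrying a holomorphic solution $\eta_j$ of $\L\eta_j=0$ defined near it, with the following properties.
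\begin{enumerate}
\item Each arc is either compact, or ends at some $p_i$ along a ray $\arg z_i=\mathrm{const}$. In the second case $\eta_j$ is holomorphic and $O(|z_i|^N)$, for every $N$, in an open sector containing the ray.
\item At each endpoint other than the $p_i$, the sum of the $\eta_j$ over incoming arcs equals the sum over outgoing arcs.
\end{enumerate}
We write $\int_\Gamma\eta\,u=\sum_j\int_{\gamma_j}\eta_ju$. The cycle \emph{represents} a function $F$ at the chosen point if $\d F(V)=\int_\Gamma\eta\,u$ for all $V$, in every Schiffer chart whose discs avoid $\Gamma$.
\end{definition}

Two cycles are \emph{transverse} if their arcs meet in finitely many transversal crossings, none of which is an endpoint. They may run into the same pole along different rays. At a crossing $x$ we put $\nu(x)=1$ if the tangents to the first and second cycle form a positive basis, and $\nu(x)=-1$ otherwise.

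\begin{theorem}\label{thint}
Let $\kappa=0$ or $1$. If $F$ and $\wt F$ are represented by transverse $\L$-cycles $\Gamma$ and $\wt\Gamma$, with coefficients $\eta$ and $\tilde\eta$, then
\begin{equation}\label{int}
\{F,\wt F\}=\sum_{x\in\Gamma\cap\wt\Gamma}\nu(x)\,\langle\eta,\tilde\eta\rangle(x).
\end{equation}
\end{theorem}

Choose a Schiffer chart whose discs avoid both cycles. We shall construct the Hamiltonian vector of $F$ by a Cauchy integral.

The line bundle $E=T(-D+Y)$ has degree $g-1$. By \eqref{generic} and Serre duality, both $E$ and $K\otimes E^{-1}=K^2(D-Y)$ have vanishing cohomology. By the K\"unneth formula, so does $K^2(D-Y)\boxtimes E$ on $\CC\times\CC$. This bundle therefore has a unique meromorphic section $R(x,y)$ whose only pole is a simple one on the diagonal, with
\[
R(x,y)=\Big(\frac1{x-y}+\text{holomorphic}\Big)\d x^2\,\p_y
\]
away from $D$ and $Y$. In the variable $y$ it is a vector field vanishing on $D$, with at most simple poles on $Y$. When both points are near $p_i$, in the coordinate $z_i$,
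\begin{equation}\label{kernel}
R(x,y)=\Big(\frac yx\Big)^{m_i}\Big(\frac1{x-y}+\text{holomorphic}\Big)\d x^2\,\p_y .
\end{equation}
Define
\[
\zeta(y)=\frac1{2\pi i}\int_{x\in\Gamma}\eta(x)R(x,y).
\]
This vector field is meromorphic off $\Gamma$ and the $p_i$. Near $y_k$ it has the form $\zeta=\alpha_k\xi_k+r_k$, with $\alpha_k\in\mathbb C$ and $r_k$ holomorphic. Across an arc it has the jump $\zeta_{\rm left}-\zeta_{\rm right}=\eta$.

\begin{lemma}\label{cauchy}
Near $p_i$ one has $\zeta^{(j)}=O(|z_i|^{m_i-j})$ for $0\le j\le3$. The differential $\L\zeta$ extends meromorphically to $\CC$, and outside $Y$ it has at most simple poles, located at the $p_i$.
\end{lemma}

\Proof The part of $\Gamma$ outside a small disc around $p_i$ contributes a holomorphic vector field vanishing to order $m_i$ at $p_i$. Consider a ray ending at $p_i$. If $y$ stays at a positive angular distance from it, then $|x-y|\ge c|x|$ for $x$ on the ray. By \eqref{kernel} its contribution is at most
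\[
C|y|^{m_i}\int|\eta(x)|\,|x|^{-m_i-1}|\d x|=O(|y|^{m_i}).
\]
If $y$ is close to the ray, we use Cauchy's theorem to turn the end of the ray away from $y$, within the sector where $\eta$ decays. This continues the contribution analytically across the ray from either side, with the same bound. Cauchy's estimates on slightly smaller sectors then bound the derivatives.

Since $\L\eta=0$, the differential $\L\zeta$ has no jump across the arcs. Near an endpoint $o$, an arc contributes $\pm\frac1{2\pi i}\eta_j(y)\log(y-o)$ plus a holomorphic field, the sign depending on whether the arc is incoming or outgoing. The branches of the logarithm differ by constants, and $\sum\pm\eta_j=0$. So on each component of the complement of $\Gamma$ near $o$, the field $\zeta$ is one fixed holomorphic field plus a linear combination of the $\eta_j$. Hence $\L\zeta$ is holomorphic at $o$.

Finally, near $p_i$ we have $U=O(|z_i|^{-m_i})$, so $\L\zeta=O(|z_i|^{m_i-3})+O(|z_i|^{-1})$. As $m_i\ge2$, the singularity is at most a simple pole. \QED

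\noindent{\bf Proof of Thm.~\ref{thint}.}
By Lemmas \ref{tangent} and \ref{cauchy}, the pair $(\alpha,\L\zeta)$ is a tangent vector $V_F$. Let $V=(\tau,u)$ be any tangent vector. For $x\in\Gamma$, the 1-form $R(x,y)u(y)$ in $y$ is regular at the $p_i$, and has residue $-u(x)$ at $y=x$. Therefore
\[
u(x)=\frac1{2\pi i}\sum_k\oint_kR(x,y)u(y).
\]
Integrating against $\eta$ over $\Gamma$ we obtain
\begin{equation}\label{dF}
\d F(V)=\sum_k\oint_k\zeta u .
\end{equation}
By \eqref{green}, $\oint_k\xi_k\L\xi_k=0$ and $\oint_k\xi_k\L r_k=-\oint_kr_k\L\xi_k$. Since $u-\tau_k\L\xi_k$ and $r_k$ are holomorphic in the disc,
\[
-\tau_k\oint_k\xi_k\L\zeta=\tau_k\oint_kr_k\L\xi_k=\oint_kr_ku .
\]
Now \eqref{om} and \eqref{dF} give
\[
\omega(V,V_F)=\sum_k\oint_k(\alpha_k\xi_k+r_k)u=\d F(V).
\]
Comparing with \eqref{can} we find
\[
\{F,\wt F\}=-\d\wt F(V_F)=-\int_{\wt\Gamma}\tilde\eta\,\L\zeta .
\]

Off $\Gamma$ the integrand equals $\d\langle\tilde\eta,\zeta\rangle$, so only boundary terms remain. Those at the poles vanish, because $\tilde\eta$ and its derivatives decay faster than any power, while $U$, $\zeta$, $\zeta'$ and $\zeta''$ grow at most like a power. Those at the other endpoints of $\wt\Gamma$ cancel by the second condition of Def.~\ref{cycle}. At a crossing with $\nu=1$ the cycle $\wt\Gamma$ passes from the right of $\Gamma$ to its left, and the contribution to the integral is
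\[
\langle\tilde\eta,\zeta_{\rm right}-\zeta_{\rm left}\rangle=-\langle\eta,\tilde\eta\rangle .
\]
For $\nu=-1$ the sign is opposite. This proves \eqref{int}. \QED

\subsection{Coincidence of the canonical and homological brackets}

\begin{theorem}\label{thper}
For $Q\ne0$ and $s,\tilde s\in H_-$ one has $\{\P_s,\P_{\tilde s}\}=s\circ\tilde s$.
\end{theorem}

\Proof Take $\kappa=0$. Then $\L(1/v)=0$, and $\d\P_s(V)=\oint_su/(2v)$. So $\P_s$ is represented by the projection of $s$ to $\CC$, with coefficient $\eta=1/(2v)$. Put the projections of $s$ and $\tilde s$ in general position. At a crossing, $\langle\eta,\tilde\eta\rangle=2Q\eta\tilde\eta$ equals $\frac12$ if the two cycles lie on the same sheet, and $-\frac12$ otherwise. Thm.~\ref{thint} gives
\[
\{\P_s,\P_{\tilde s}\}=\tfrac12\big(s\circ\tilde s-s\circ\mu_*\tilde s\big)=s\circ\tilde s .
\]
\QED

Suppose that $n\ge1$, that $Q$ has poles of order exactly $m_i$, and that its zeros are simple and there is at least one of them. Then the periods over a basis of $H_-$ are local coordinates on $\Q$ \cite[Thm.~4.12]{BrSm}. On this open set the canonical structure is thus the homological one. This proves Thm.~\ref{A}.

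\section{Poisson structures on the space of projective connections}\label{secref}

A \emph{reference connection} is a holomorphic family $S_0$ of projective connections with poles bounded by $D$, which depends only on the isomorphism class of the marked pointed curve. It may be defined only over an open subset of the Teichm\"uller space $\Te_{g,n}$. Then $\sigma=\frac12(S_B-S_0)$ is a $J$-invariant 1-form on the corresponding part of $\N$, and
\[
Q-\tfrac12S_0=(Q+\sigma)-\tfrac12S_B .
\]
Hence $S_0$ is equivalent to $S_B$ exactly when the translation $Q\mapsto Q+\sigma$ preserves the bracket of functions on $\Q$.

The Lie algebra of $J$ is spanned by the fields $z_i^j\p_{z_i}$ with $1\le j<m_i$. Changing $z_i$ amounts to regluing a disc around $p_i$. So the corresponding vector field $Z_{ij}$ on $\N$ pairs with $Q$ as $\pm2\pi i\res_{p_i}(z_i^jQ)$, with a universal sign.

If $2g-2+n>0$, then $\N$ is a principal $J$-bundle over $\Te_{g,n}$. Choose a nowhere vanishing holomorphic section of the cotangent line at $p_i$ over $\Te_{g,n}$; this is possible since $\Te_{g,n}$ is contractible and Stein. Writing the section as $\lambda_i\,\d z_i$ defines a function $\lambda_i$ on $\N$.

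\begin{theorem}\label{thref}
The connection $S_0$ is equivalent to $S_B$ if and only if $\d\sigma=0$. If $2g-2+n>0$, then over a simply connected domain in $\Te_{g,n}$ this holds if and only if
\begin{equation}\label{sigma}
\tfrac12(S_B-S_0)=\d G+\sum_{i=1}^nc_i\,\d\log\lambda_i ,
\end{equation}
where $G$ is a holomorphic function on that domain and the $c_i$ are constants. The term $c_i\,\d\log\lambda_i$ has a double pole at $p_i$ with leading coefficient $\pm c_i/2\pi i$, and all other poles in \eqref{sigma} are at most simple.
\end{theorem}

\Proof Translation by a closed 1-form preserves $\omega$, so the condition $\d\sigma=0$ is sufficient.

Assume $2g-2+n>0$. A local $J$-invariant vector field $A$ on $\N$ defines a function $\ell_A$ on $\Q$, linear on the fibres, whose translate is $\ell_A+\sigma(A)$. From \eqref{can}, $\{\ell_A,\ell_{A'}\}=-\ell_{[A,A']}$ and $\{\phi,\ell_A\}=A\phi$ for a function $\phi$ on $\N$. Therefore
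\[
\{\ell_A+\sigma(A),\ell_{A'}+\sigma(A')\}=-\big(\ell_{[A,A']}+\sigma([A,A'])\big)-\d\sigma(A,A').
\]
Invariant fields span the tangent spaces of $\N$, so the condition is necessary.

If $\sigma$ is closed and invariant, Cartan's formula shows that each $\sigma(Z_{ij})$ is constant. Hence $\sigma$ vanishes on commutators of the $Z_{ij}$. Since $[z\p_z,z^j\p_z]=(j-1)z^j\p_z$, we get $\sigma(Z_{ij})=0$ for $j\ge2$. The form $\d\log\lambda_i$ is closed and invariant; it takes the value $\pm1$ on $Z_{i1}$ and vanishes on the other generators. So for suitable $c_i$ the form $\sigma-\sum c_i\,\d\log\lambda_i$ descends to a closed form on the base, which gives \eqref{sigma}. Conversely, the right side of \eqref{sigma} is closed. The statement about poles follows from the residue formula for the pairing with $Z_{ij}$.

It remains to consider $g=0$ and $n\le2$. Here $\sigma$ must be invariant under the automorphisms of the pointed sphere. For $n=1$ this forces $\sigma=0$. For $n=2$, with $p_1=0$ and $p_2=\infty$, it forces $\sigma=c\,\d x^2/x^2$, which is closed by the second example below. So in these cases both conditions always hold. \QED

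\paragraph{Holomorphic examples.}
Let $g\ge2$, and let $S_0$ be the Bergman connection of another marking, or a Schottky, Wirtinger or Bers connection. It is shown in \cite[Thm.~1.2 and Cor.~1.1]{BKN} that $\frac12(S_B-S_0)=\d G$ for a holomorphic function $G$ on $\Te_g$; in the Wirtinger case this holds locally, away from the zeros of the even theta constants. Pulling $G$ back to $\N$ shows that these connections are equivalent to $S_B$ for all $m_i$. This completes the proof of Thm.~\ref{B}.

\paragraph{Examples with double poles.}
Let $w$ and $\tilde w$ be differentials with vanishing $a$-periods, having at most simple poles at the $p_i$ with constant residues. The proof of Lemma \ref{bergvar} gives $\p_{t_k}w(x)=-B(x,y_k)w(y_k)$. For $\sigma=w\tilde w$ and $k\ne l$, at the centre of a Schiffer chart,
\[
\p_{t_k}\oint_l\sigma\xi_l=-2\pi i\,B(y_k,y_l)\big(w(y_k)\tilde w(y_l)+w(y_l)\tilde w(y_k)\big).
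\]
This is symmetric in $k$ and $l$, so $w\tilde w$ is closed. Thus $S_B-2w\tilde w$ is equivalent to $S_B$.

\section{The second order equation and its monodromy data}\label{secmon}

From now on $\kappa=1$, and we consider the equation
\begin{equation}\label{ode}
\varphi''=U\varphi,\qquad U=Q-\tfrac12S_B .
\end{equation}
Its solutions are sections of $K^{-1/2}$. A choice of spin structure gives monodromy matrices $M_\gamma\in SL(2,\mathbb C)$. Write $U=a_iz_i^{-m_i}(1+O(z_i))$ if $m_i\ge3$, in which case we assume $a_i\ne0$. Write $U=a_iz_i^{-2}+O(z_i^{-1})$ if $m_i=2$. We recall the construction of \cite{AB}.

\paragraph{Irregular poles.}
If $m_i\ge3$, there are $m_i-2$ open Stokes sectors at $p_i$. They have opening $2\pi/(m_i-2)$ and are centred on the rays where $a_iz_i^{2-m_i}>0$. We use the following standard facts \cite{Sibuya,Olver,AB}. In each sector there is a solution $\varphi$, unique up to scale, which decays faster than any power of $z_i$ on closed subsectors. The line it spans depends holomorphically on parameters. On closed subsectors $\varphi'/\varphi=O(|z_i|^{-m_i/2})$, locally uniformly in the parameters. Each sector is regarded as a \emph{marked point}, and this line is its \emph{framing}.

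\paragraph{Regular poles.}
If $m_i=2$, the point $p_i$ is itself a marked point, called a puncture. The exponents there are $\frac12\pm\theta_i$, where $\theta_i^2=a_i+\frac14$. A \emph{signing} is a choice of $\theta_i$, and it selects an eigenline of the local monodromy as the framing. If $\varphi$ spans this line, a turn around $p_i$ multiplies $\varphi^2$ by $q_i=e^{4\pi i\theta_i}$. We call the equation \emph{non-resonant} if all $q_i\ne1$. Such equations are dense: since $\deg K(D)\geq2$, Riemann--Roch shows that $a_i$ is a nonzero linear function on $H^0(K^2(D))$.

The function $a_i$ generates the rescaling of $z_i$, so it commutes with all functions on $\Q$. Hence the Poisson structure lifts holomorphically to the branched cover on which the $\theta_i$ are single-valued. By Thm.~\ref{thref} one can choose an equivalent reference connection with $S_0\sim\frac12z_i^{-2}$ at each puncture. Then $\theta_i^2$ is the leading coefficient of $Q$, and signings of the equation correspond to choices of the residues of $v$, as required in \cite[Sect.~1.7.3]{AB}.

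\paragraph{Cross-ratios.}
Blow up the irregular poles to boundary circles, and take an ideal triangulation of the resulting surface with vertices at the marked points. We draw its edges so that they reach the poles along distinct rays, which at irregular poles lie inside the Stokes sectors. A lift of an interior edge $e$ to the universal cover is the diagonal $13$ of a quadrilateral with vertices $1,2,3,4$ in counterclockwise order. Let $\varphi_1,\dots,\varphi_4$ span the framings at these vertices, and put $W_{jk}=W(\varphi_j,\varphi_k)$. Then
\[
X_e=\frac{W_{12}W_{34}}{W_{23}W_{14}} .
\]
Let $c(e,f)$ be the number of times the side $f$ immediately follows the side $e$ as one goes clockwise around the triangles, and put $\varepsilon_{ef}=c(e,f)-c(f,e)$. (In the presence of self-folded triangles the coordinates of \cite{AB} differ from these by a monomial substitution.)

\subsection{Cycles representing the monodromy data}

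In a Schiffer chart the poles, and all paths avoiding the discs, lie in the exterior. So the monodromy data can be differentiated along fixed paths, with $\delta U=u$.

\begin{lemma}\label{trace}
Let $M(x)$ be the monodromy along a loop $\gamma$, based at $x\in\gamma$ and acting on the column $(\varphi,\varphi')^t$. Then $\tr M_\gamma$ is represented by $\gamma$ with coefficient $\eta=M(x)_{12}$. At a crossing $x$ of two such cycles,
\[
\langle\eta,\tilde\eta\rangle=\tr\big(M(x)\wt M(x)\big)-\tfrac12\tr M\,\tr\wt M .
\]
\end{lemma}

\Proof The column $(\varphi,\varphi')^t$ solves the system with matrix $\mathcal A=\left(\begin{smallmatrix}0&1\\U&0\end{smallmatrix}\right)$. Variation of constants gives
\[
\delta\tr M_\gamma=\oint_\gamma\tr\big(M(x)\,\delta\mathcal A\big)=\oint_\gamma\eta u .
\]
The traceless part $M_0$ of $M(x)$ is single-valued along $\gamma$ and satisfies $M_0'=[\mathcal A,M_0]$. In components this equation says
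\[
M_0=\begin{pmatrix}-\frac12\eta'&\eta\\ U\eta-\frac12\eta''&\frac12\eta'\end{pmatrix},\qquad\L\eta=0 .
\]
Comparing with \eqref{green} gives $\tr(M_0\wt M_0)=\langle\eta,\tilde\eta\rangle$. \QED

Next let $\ell$ be a path from a point $o$ to a marked point, ending along a ray. Let $\varphi$ span the framing, continued along $\ell$, and suppose $\varphi(o)\ne0$. Normalize $\varphi(o)=1$, and put $\chi=\varphi'(o)$. We define a chain $[\ell]$ as follows.
\begin{itemize}
\item[--] If $\ell$ ends in a Stokes sector, $[\ell]$ is the path $\ell$ with coefficient $\varphi^2$.
\item[--] If $\ell$ ends at a non-resonant puncture $p_i$, cut it where it meets a small circle around $p_i$. Then $[\ell]$ is the truncated path with coefficient $\varphi^2$, followed by the counterclockwise circle with coefficient $\varphi^2/(1-q_i)$.
\end{itemize}
In the second case the balance condition of Def.~\ref{cycle} holds at the junction, since $1+q_i/(1-q_i)=1/(1-q_i)$. So in both cases $[\ell]$ satisfies Def.~\ref{cycle} except at $o$.

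\begin{lemma}\label{slope}
One has $\delta\chi=-\int_{[\ell]}\eta\,u$.
\end{lemma}

\Proof The function $I=W(\varphi,\delta\varphi)$ satisfies $\d I=\varphi^2u$ and $I(o)=\delta\chi$. In a Stokes sector $I=\varphi^2\,\delta(\varphi'/\varphi)$. Cauchy's estimate in the parameters gives $\delta(\varphi'/\varphi)=O(|z_i|^{-m_i/2})$. So $I$ tends to zero along the ray, and the formula follows.

At a puncture, a turn around the circle multiplies $\varphi$ by a factor independent of the point, and hence multiplies $I$ by $q_i$. So the value of $I$ at the junction is $(q_i-1)^{-1}\oint\varphi^2u$. Subtracting the integral over the truncated path gives the formula. \QED

Choose a point $o$ on the edge $e=13$ at which none of $\varphi_1,\dots,\varphi_4$ vanishes. Let $\ell_1,\ell_3$ be the two halves of $e$, directed away from $o$. Let $\ell_2,\ell_4$ be paths from $o$ to the opposite vertices, inside the two adjacent triangles. We call $\ell_2$ and $\ell_4$ \emph{medians}.

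\begin{proposition}\label{star}
Suppose that the equation is non-resonant and that the four Wronskians in $X_e$ are nonzero. Then $\log X_e$ is represented by a linear combination $\Gamma_e$ of $[\ell_1],\dots,[\ell_4]$. In a triangle with counterclockwise vertices $a,b,c$ and side $e=ab$, the median from $e$ to $c$ carries the coefficient
\begin{equation}\label{median}
\eta_c=\frac{W_{ab}}{W_{bc}W_{ca}}\,\varphi_c^2 .
\end{equation}
\end{proposition}

\Proof Normalize $\varphi_j(o)=1$. Then $\varphi_j=\psi_1+\chi_j\psi_2$, where $\psi_1,\psi_2$ have initial data $(1,0)$ and $(0,1)$ at $o$, and $W_{jk}=\chi_k-\chi_j$. Put $F_j=\p\log X_e/\p\chi_j$. By Lemma \ref{slope}, $\d\log X_e$ is the integral over $\Gamma_e=-\sum_jF_j[\ell_j]$.

The M\"obius invariance of the cross-ratio gives
\[
\sum F_j=\sum\chi_jF_j=\sum\chi_j^2F_j=0 .
\]
Hence $\sum F_j\varphi_j^2=0$, which is the balance condition at $o$. Finally,
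\[
-F_4=\frac{W_{13}}{W_{34}W_{41}},\qquad -F_2=\frac{W_{31}}{W_{12}W_{23}} .
\]
These are \eqref{median} for the triangles $(1,3,4)$ and $(3,1,2)$. The expression \eqref{median} is unchanged by rescaling the solutions, so it does not depend on our normalization. \QED

\section{The Poisson algebra of monodromy data}\label{secalg}

\subsection{The Goldman and Fock--Goncharov brackets}

\begin{theorem}\label{thgold}
The traces of the monodromy matrices of \eqref{ode} satisfy \eqref{gold}, for any two loops in $\CC\setminus\{p_i\}$ in general position.
\end{theorem}

\Proof Combine Thm.~\ref{thint} with Lemma \ref{trace}, and use the identity $\tr M\,\tr\wt M=\tr(M\wt M)+\tr(M\wt M^{-1})$ in $SL(2,\mathbb C)$. \QED

\begin{theorem}\label{thfg}
For every ideal triangulation and every signing, the cross-ratios of \eqref{ode} satisfy \eqref{fg} wherever the Wronskians in $X_e$ and $X_f$ are nonzero.
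\end{theorem}

\Proof By continuity we may assume that the equation is non-resonant. For $e=f$ both sides vanish, so let $e\ne f$. Take the cycles $\Gamma_e$ and $\Gamma_f$ of Prop.~\ref{star}, using circles of different radii at the punctures. Draw the medians so that any two in the same triangle cross exactly once. The cycles are then transverse, and their crossings are of two kinds.

The first kind occurs near a puncture, where a circle of one cycle meets a path of the other. Both coefficients are multiples of $\varphi^2$, where $\varphi$ spans the framing at that puncture. By \eqref{wr} the contribution is zero.

The second kind occurs in a triangle, once for each pair of its sides labelled $e$ and $f$. Let the vertices be $a,b,c$ in counterclockwise order, and suppose that $e=ab$ and $f=ca$, so that $f$ follows $e$ clockwise. The median of $\Gamma_e$ runs towards $c$, and that of $\Gamma_f$ runs towards $b$. Hence $\nu=-1$. By \eqref{median} and \eqref{wr},
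\[
\langle\eta_c,\eta_b\rangle=-\frac{W_{ab}}{W_{bc}W_{ca}}\cdot\frac{W_{ca}}{W_{ab}W_{bc}}\cdot W_{bc}^2=-1 .
\]
This crossing contributes $+1$ to \eqref{int}. When $e$ follows $f$ clockwise the contribution is $-1$. The computation takes place in a lift of the triangle, so it also applies to self-folded triangles. Summing, we obtain $\{\log X_e,\log X_f\}=c(e,f)-c(f,e)=\varepsilon_{ef}$. \QED

\noindent{\bf Proof of Thm.~\ref{C}.}
For $S_0=S_B$, formulas \eqref{gold} and \eqref{fg} are Thms.~\ref{thgold} and \ref{thfg}. For an equivalent connection they follow from the definition of equivalence.

For the last statement, assume as in \cite{AB} that $n\ge1$, and that there are at least three marked points if $g=0$. We use three known results.
\begin{itemize}
\item[--] The monodromy map is defined and holomorphic on the manifold of signed marked projective structures without apparent singularities. Its image is covered by cluster charts \cite[Thms.~1.1 and 1.2]{AB}.
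\item[--] For each ideal triangulation, the $X_e$ are coordinates on a dense open subset of $\X$ \cite{FG}.
\item[--] The monodromy map is a local biholomorphism \cite[Cor.~1.5]{GG}.
\end{itemize}
Thus the cluster bracket pulls back to a holomorphic Poisson structure on the space of signed projective structures. By Thm.~\ref{thfg}, it agrees with the structure induced by $S_B$ on a dense open set, and hence everywhere. It therefore agrees with the structure induced by $S_0$ if and only if $S_0$ is equivalent to $S_B$. \QED

\subsection{Equations with fixed irregular types}

Put $D'=\sum\lceil m_i/2\rceil p_i$. Adding an element of $H^0(K^2(D'))$ to $Q$ keeps the pointed curve and the polar parts of $v$ fixed.

\begin{corollary}\label{lagr}
Let $n\ge1$, and let $Q$ have poles of order exactly $m_i$ and simple zeros, at least one in number. Near $Q$, the family $Q+H^0(\CC,K^2(D'))$ is Lagrangian in a symplectic leaf of $\Q$. If the equation is non-resonant and the monodromy map is as in Thm.~\ref{C}, the image of this family is Lagrangian in a symplectic leaf of $\X$.
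\end{corollary}

\Proof Let $\Ch$ be the compact double cover. By Thm.~\ref{thper} the Poisson tensor is constant in period coordinates and is given by the intersection form. So the leaves are obtained by fixing the residues of $v$. Their tangent space is the odd part of $H^1(\Ch,\mathbb C)$, and their symplectic form is the cup product, up to sign.

The variation $\delta Q=u$ changes $v$ by $u/(2v)$. Comparing orders at the zeros and poles of $Q$ shows that $u\mapsto u/(2v)$ maps $H^0(K^2(D'))$ isomorphically onto the odd holomorphic differentials on $\Ch$. These have no residues, and form an isotropic subspace of half the dimension of the leaf. The second statement follows from Thm.~\ref{C}. \QED

\subsection{Comparison with earlier results}

For $n=0$, Thms.~\ref{thper} and \ref{thgold} recover Theorems 1.1 and 1.3 of \cite{BKN} at the level of Poisson brackets, with no restriction on the zeros or on hyperelliptic curves. The equation in \cite{BKN} has $-Q$ in place of $Q$, which changes the overall sign of the bracket. If all $m_i=2$, we recover the Goldman bracket of \cite{BK} and, on the leaf where all $a_i$ vanish, that of \cite{Korotkin}. The criterion $\d\sigma=0$ was known for holomorphic connections \cite{Loustau,BKN}. Klimov \cite{Klimov} proved it when $Q$ has double poles and $S_0$ has at most simple poles.

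For irregular singularities, the symplectic nature of the Riemann--Hilbert map for first order \emph{systems} on a fixed curve was established by Boalch \cite{Boalch} and Krichever \cite{Krichever}. Its cluster form for polynomial systems of rank two is given in \cite{BT}. In that setting the curve and the irregular types are parameters. In Thm.~\ref{C} they are dynamical variables, and the Poisson structure on the source is that of the periods of $\sqrt Q$.

Our results are confined to equations of second order. For equations of higher order the monodromy map is in general not open, by a dimension count, so Thm.~\ref{C} has no literal analogue.

\end{document}
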